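\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hT}{\widehat T}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \textsc{Step #1.} \textit{#2}}

\title{\bf Necessary and sufficient conditions for instantaneous extinction in singular fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\partial_tu+(-\Delta)^s\phi(u)=0$ in $\RN$, where $0<s<1$, $\phi$ is increasing and $\phi(0+)=-\infty$. For $\phi(u)=-u^{-n}$ and $\phi(u)=\log u$, Bonforte, Segatti and V\'azquez found the exponents for which integrable data are extinguished in zero time. We characterize all the data in $L^1+L^\infty$ for which this happens, for all $N$ and $s$ and for every $\phi$ that is doubling at the origin. For radially nonincreasing data the criterion is an explicit integral test. For every concave $\phi$ we give a variational formula for the extinction time. We compute this time for power and logarithmic nonlinearities when the datum has a critical tail, and for arbitrary $\phi$ when the datum is integrable. We also settle the remaining cases of the Dirichlet problem.
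\end{abstract}

\section{Introduction}

This paper is about the solvability of the Cauchy problem
\begin{equation}\label{eq}
\partial_tu+(-\Delta)^s\phi(u)=0\quad\text{in }\RN\times(0,T),\qquad u(\cdot,0)=u_0\ge0 ,
\end{equation}
where $N\ge1$, $0<s<1$, and
\[
Lv(x):=(-\Delta)^sv(x)=c_{N,s}\,\mathrm{p.v.}\!\int_{\RN}\frac{v(x)-v(y)}{|x-y|^{N+2s}}\dd y
\]
is the operator with symbol $|\xi|^{2s}$. The nonlinearity is singular, $\phi(0+)=-\infty$. The model cases are $\phi_n(u)=-u^{-n}$ for $n>0$ and $\phi_0(u)=\log u$. Diffusion at low densities can then be so fast that the solutions with data $u_0+\eps$ tend to zero at every positive time as $\eps\to0$. This is known as instantaneous extinction.

For $s=1$ and integrable data the phenomenon was analysed by V\'azquez \cite{V92}; an elliptic precedent with a general nonlinearity is due to Crandall and Evans \cite{CE}. Daskalopoulos and del Pino \cite{DP95,DP97,DP99} went beyond integrable data. They found the critical decay $|x|^{-2/(n+1)}$ and gave conditions for solvability in terms of averages and potentials of the datum. They also showed that non-radial data behave differently from radial ones \cite{DP02}. Winkler \cite{W} proved that on the line, for $n>1$, fast decay in one direction is enough for extinction.

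\medskip\noindent{\sc The fractional case.} Bonforte, Segatti and V\'azquez \cite{BSV} proved that, for $\phi=\phi_n$, all integrable data are extinguished instantly, except when $N=1$ and either $n<2s-1$ or $(s,n)=(\frac12,0)$. They extended the result to nonlinearities with $\phi'\ge c\,\phi_n'$. V\'azquez \cite{V16} developed the existence theory for $N=1$, $n<2s-1$. Two questions are raised in \cite{BSV}: where the borderline lies between integrable data and constants, and whether non-existence for the Dirichlet problem holds in a larger range. For positive powers $u^m$, critical data and extinction in finite time are studied in \cite{BV,VV} and in the recent paper \cite{BPQ}. We know of no corresponding result in the singular range.

Here we give a necessary and sufficient condition for extinction that requires no symmetry, decay or integrability of the datum. It is an inequality for test functions, in the spirit of the criterion of Baras and Pierre \cite{BP} for semilinear equations with a convex source. All our explicit results on the Cauchy problem are deduced from it. The scaling inequality for $\partial_tu$ and the symmetrization theorems used in \cite{BSV} are not needed, and this is what allows general nonlinearities.

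\section{Setting, limit solutions and main results}

We always assume that
\begin{equation}\label{hyp}
\phi\in C^1(0,\infty),\quad \phi'>0,\quad \phi(0+)=-\infty,\qquad 0\le u_0\in L^1(\RN)+L^\infty(\RN).
\end{equation}
We call $\phi$ \emph{doubling} if $\limsup_{r\to0}\phi(r/2)/\phi(r)<\infty$. Every $\phi_n$ is doubling and concave. We put $w(x)=(1+|x|^2)^{-(N+2s)/2}$ and $L^1_w=L^1(\RN,w\dd x)$.

\begin{defn}
A function $u\ge0$ is a \emph{solution} of \eqref{eq} on $(0,T_0)$ if, for every $T<T_0$, we have $u\in L^1_{loc}(\RN\times[0,T])$, $\phi(u)\in L^1(0,T;L^1_w)$, $\phi(u)_+\in(L^1+L^\infty)(\RN\times(0,T))$, and
\begin{equation}\label{weak}
\iint\big(u\,\partial_t\zeta-\phi(u)L\zeta\big)+\int u_0\,\zeta(0)=0\qquad\text{for all }\zeta\in C_c^\infty(\RN\times[0,T)).
\end{equation}
\end{defn}

As in \cite{V92,BSV}, let $u_\eps$ be the solution with datum $u_0+\eps$, constructed in Section \ref{s.approx}. The \emph{limit solution} is the monotone limit $\bar u=\lim_{\eps\to0}u_\eps$. It has a well-defined extinction time.

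\begin{prop}\label{p.time}
There is $T^*=T^*(u_0)\in[0,\infty]$ such that $\bar u>0$ a.e.\ in $\RN\times(0,T^*)$, while $u_\eps(t)\to0$ in $L^1_w$ locally uniformly for $t>T^*$. It is nondecreasing in $u_0$, and
\begin{equation}\label{trunc}
T^*(u_0)=\sup_kT^*(u_0\wedge k),\qquad u_0\wedge k:=\min\{u_0,k\}.
\end{equation}
If $u_0$ is bounded, or if $\phi(r)\le C(1+r)$, then $\bar u$ is a solution on $(0,T^*)$.
\end{prop}

Instantaneous extinction thus means $T^*=0$. To describe $T^*$, put
\[
\psi(r)=(\phi(1)-\phi(r))_+,\qquad H(a,b)=\inf_{r>0}\{ar+b\psi(r)\}\quad(a,b\ge0),
\]
and let $\beta:[0,\infty)\to(0,1]$ be the inverse of $\psi|_{(0,1]}$. We write $\mu_g=\chi_{B_1}-Lg$ and use two classes of test functions,
\begin{align*}
\G&=\{g\in C_c^\infty(\RN):\ g\ge0,\ \mu_g\ge0\},\\
\G_T&=\{\zeta\in C_c^\infty(\RN\times[0,T)):\ \partial_t\zeta\le0,\ \mu_\zeta\ge0\}.
\end{align*}
They depend neither on $\phi$ nor on $u_0$. Set $\E(g)=\int H(g,\mu_g)$ and $\A(\zeta)=\iint H(-\partial_t\zeta,\mu_\zeta)$, and define
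\begin{gather*}
S_T(u_0)=\sup_{\zeta\in\G_T}\Big\{\A(\zeta)-\int u_0\,\zeta(0)\Big\},\qquad \hT(u_0)=\sup\{T>0:\ S_T(u_0)<\infty\},\\
\lambda(u_0)=\sup\Big\{\lambda\ge0:\ \sup_{g\in\G}\Big(\lambda\E(g)-\int u_0\,g\Big)<\infty\Big\},
\end{gather*}
with $\sup\emptyset=0$. By \eqref{trunc}, it is enough to determine $T^*$ for bounded data.

\begin{theor}\label{t.dual}
Let $u_0$ be bounded. No solution exists on an interval longer than $(0,\hT(u_0))$. If $\phi$ is concave, then
\[
T^*(u_0)=\hT(u_0).
\]
For arbitrary $\phi$ we have $T^*(u_0)\le\hT(u_0)\le\delta^{-1}\,T^*((1+\delta)u_0)$ for every $\delta>0$.
\end{theor}

Whether $T^*$ vanishes can be decided without the time variable. For $f\ge0$ let
\[
P_f(R)=1+\int_1^R\Big(\int_{B_r}f\Big)r^{2s-N-1}\dd r\quad(R\ge1),\qquad P_f(R)=1\quad(R\le1),
\]
and write $P=P_{u_0}$.

\begin{theor}\label{t.main}
Let $\phi$ be doubling.

\noindent{\rm(i)} We have $T^*(u_0)>0$ if and only if $\lambda(u_0)>0$, that is, if and only if there is $C$ such that
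\begin{equation}\label{crit}
\int H(g,\mu_g)\le C\Big(1+\int u_0\,g\Big)\qquad\text{for all }g\in\G .
\end{equation}
If \eqref{crit} fails, \eqref{eq} has no solution on any time interval. For $\phi=\log$ we have $T^*(u_0)=\lambda(u_0)$.

\noindent{\rm(ii)} If $T^*(u_0)>0$, then for some $K>0$ the function $F(x)=\beta(KP(|x|))$ satisfies
\begin{equation}\label{test}
\sup_{R\ge1}\,P_F(R)/P(R)<\infty .
\end{equation}
The converse holds if $u_0$ is radial and nonincreasing.
\end{theor}

For $\phi=\phi_n$ put $\theta=n/(n+1)$, $\alpha=2s\theta$ and $\gamma=2s/(n+1)=2s-\alpha$. A direct minimization gives, with $c_n=\theta^{-\theta}(1-\theta)^{\theta-1}$,
\begin{equation}\label{Hn}
|H(a,b)-c_na^\theta b^{1-\theta}|\le b\quad(n>0),\qquad |H(a,b)-b\log_+(a/b)|\le b\quad(n=0).
\end{equation}
Since $\int\mu_g=|B_1|$, the left side of \eqref{crit} may then be replaced by $\int g^\theta\mu_g^{1-\theta}$ or by $\int\mu_g\log_+(g/\mu_g)$. The three cases in the next statement make up the non-existence range of \cite{BSV}.

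\begin{cor}\label{c.power}
Let $\phi=\phi_n$, and in the following cases define
\[
\Lambda(R)=\begin{cases}R^{\alpha}&\text{if }n>0,\ \gamma<N,\\ \log R&\text{if }n=0,\ 2s<N,\\ R^{\alpha}(\log R)^{\theta}&\text{if }N=1,\ n=2s-1>0.\end{cases}
\]
If $\liminf_{R\to\infty}P(R)/\Lambda(R)=0$, then $T^*=0$. For radial nonincreasing data this condition is also necessary. In particular, for $1\le p\le\infty$, all nonnegative data in $L^p(\RN)$ have $T^*=0$ if and only if $p\le N(n+1)/(2s)$.
\end{cor}

\begin{theor}\label{t.ex}
Let $\phi=\phi_n$, $n\ge0$.

\noindent{\rm(i)} Let $\gamma<N$, and define $k_n>0$ by $L\phi_n(|x|^{-\gamma})=k_n|x|^{-\gamma}$. If $A_-$ and $A_+$ are the lower and upper limits of $|x|^\gamma u_0(x)$ as $|x|\to\infty$, then
\[
\frac{A_-^{n+1}}{(n+1)k_n}\le T^*(u_0)\le\frac{A_+^{n+1}}{(n+1)k_n}.
\]
{\rm(ii)} Let $u_0$ be the indicator function of a half-space. For all $N$ and $s$, we have $T^*=\infty$ if $n<1$ and $T^*=0$ if $n\ge1$.
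\end{theor}

For integrable data nothing beyond \eqref{hyp} is required of $\phi$.

\begin{theor}\label{t.L1}
Let $u_0\in L^1(\RN)$, $u_0\not\equiv0$.

\noindent{\rm(i)} If $N>2s$, then $T^*=0$.

\noindent{\rm(ii)} If $N=1$ and $s>\frac12$, then $T^*=\infty$ when $\int_0^1|\phi(r)|^{1/(2s-1)}\dd r<\infty$, and $T^*=0$ otherwise.

\noindent{\rm(iii)} If $N=1$ and $s=\frac12$, then
\[
T^*=\frac{\|u_0\|_1}{\pi\ell},\qquad\text{where }\ \ell=\limsup_{r\to0}\frac{\phi(r)}{\log r}\in[0,\infty].
\]
In each case no solution exists on an interval longer than $(0,T^*)$.
\end{theor}

\noindent\textbf{Remarks.} (i) For $\phi=\phi_n$, Theorem \ref{t.L1} gives back the ranges found in \cite{BSV,V16}. By monotonicity, outside the three cases of Corollary \ref{c.power} every nonzero datum has $T^*>0$.

\noindent(ii) For $N=1$, $s=\frac12$ and $\phi=\log$ we get $T^*=\|u_0\|_1/\pi$. The explicit solution $2(T-t)/(1+x^2)$ of \cite{BSV,V16} lives only half as long, so it is not the limit solution. The formula is the analogue of the time $\|u_0\|_1/4\pi$ for $s=1$, $N=2$, see \cite{DP95}.

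\noindent(iii) The indicator of $\{x_1<0\}$ has the same function $P$ as the stationary solution $u\equiv\frac12$. By Theorem \ref{t.ex}(ii), no condition on $P$ alone can replace \eqref{crit} in general.

\medskip\noindent{\sc Outline and notation.} Section \ref{s.approx} proves Proposition \ref{p.time}, and Section \ref{s.dual} proves Theorem \ref{t.dual}. Theorem \ref{t.main} and its corollary occupy Sections \ref{s.stat} and \ref{s.test}. Theorems \ref{t.L1} and \ref{t.ex} are proved in Sections \ref{s.L1} and \ref{s.ex}, and Section \ref{s.dir} treats the Dirichlet problem.

We fix a radial $\eta\in C_c^\infty(B_{1/4})$ with $\eta\ge0$ and $\int\eta=1$, and put $\rho=\eta/\|\eta\|_\infty$. We write $\dd\omega=r^{2s-N-1}\dd r$. The radial fundamental solution $E$ satisfies $LE=\delta_0$ and $E'(r)=-c_0r^{2s-N-1}$ with $c_0>0$; if $N=2s=1$, then $c_0=1/\pi$.

\section{Approximate solutions and the extinction time}\label{s.approx}

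We use the bounds $|Lw|\le Cw$, see \cite[Lemma 2.1]{BV}, and $|x-y|^{-N-2s}\ge c\,w(x)w(y)$. The second one adds a nonlocal term to Kato's inequality.

\begin{lemma}\label{l.kato}
If $z$ and $Lz$ are bounded, then $Lz_+\le\chi_{\{z>0\}}Lz$ in the sense of distributions, and
\begin{equation}\label{kato}
\int_{\{z>0\}}w\,Lz\ge-C\int z_+w+c\int_{\{z>0\}}w^2\int z_-w .
\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be smooth and convex, with $j=0$ on $(-\infty,0]$ and $j'\le1$. For real $a,b$,
\[
j'(a)(a-b)=j'(a)(a-b_+)+j'(a)b_-\ge j(a)-j(b)+j'(a)b_- .
\]
Hence $j'(z)Lz\ge Lj(z)+c\,j'(z)\,w\int z_-w$ for smooth $z$. By mollification this holds for our $z$ in the sense of distributions. Now let $j'\uparrow\chi_{(0,\infty)}$, and test with $w$ to get \eqref{kato}.
\end{proof}

\noindent{\bf Construction.} Let $0<\eps\le f\le M$ and $\tau>0$. The equation $v+\tau L\phi(v)=f$ has a solution with $\eps\le v\le M$. Indeed, for large $A$ the map
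\[
z\mapsto(A+\tau L)^{-1}\big(f+Az-\phi^{-1}(z)\big)
\]
preserves the set $\{\phi(\eps)\le z\le\phi(M)\}$ and is a strict contraction of it in $L^\infty$. For two such solutions, Lemma \ref{l.kato} gives
\[
(1-C_{\eps,M}\,\tau R^{-2s})\int(v-\tilde v)_+\,w(x/R)\le\int(f-\tilde f)_+\,w(x/R),\qquad R\ge1 .
\]
So $v\mapsto L\phi(v)$ is quasi-accretive in $L^1_w$ and satisfies the range condition on $\{\eps\le f\le M\}$, the closure of its domain. Let $u_0$ be bounded. By the Crandall--Liggett theorem \cite{CL}, the scheme
\begin{equation}\label{scheme}
v_j+\tau L\phi(v_j)=v_{j-1},\qquad v_0=u_0+\eps,
\end{equation}
converges in $L^1_w$ as $\tau\to0$, locally uniformly in time. Its limit $u_\eps\in C([0,\infty);L^1_w)$ is a solution with $\eps\le u_\eps\le\|u_0\|_\infty+\eps$. The solution map preserves order and, letting $R\to\infty$ above, it does not increase $L^1$ distances.

For unbounded $u_0$, let $u_\eps^k$ correspond to $u_0\wedge k$, and let $u_\eps$ be the increasing limit of the $u^k_\eps$. Then
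\begin{equation}\label{contr}
\|u_\eps(t)-u_\eps^k(t)\|_1\le\|(u_0-k)_+\|_1\to0\qquad\text{as }k\to\infty .
\end{equation}
For integrable data these are the approximations of \cite{BSV}, because bounded integrable distributional solutions of the equation for $u_\eps-\eps$ are unique \cite{dTEJ}.

\begin{proof}[Proof of Proposition \ref{p.time}]
Let first $u_0$ be bounded, let $\eps\le1$, and define
\[
T^*=\sup\Big\{t\ge0:\ \sup_\eps\int_0^t\!\!\int\psi(u_\eps)\,w<\infty\Big\}.
\]
This is nondecreasing in $u_0$. By monotone convergence, $\bar u$ is positive a.e.\ and is a solution on $(0,T^*)$.

Fix $\delta\in(0,1)$ and put
\[
y(t)=\int(u_\eps(t)-\delta)_+w,\qquad \sigma(t)=\int(\phi(\delta)-\phi(u_\eps(t)))_+w .
\]
Let $y_j,\sigma_j$ be the same quantities for $v_j$. Choose $\nu>2$ so large that $w^{(\nu-2)/(\nu-1)}$ is integrable. H\"older's inequality gives $y_j^\nu\le C\int_{\{v_j>\delta\}}w^2$. We apply \eqref{kato} to $z=\phi(v_j)-\phi(\delta)$ and find
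\[
y_j-y_{j-1}\le\int_{\{v_j>\delta\}}(v_j-v_{j-1})w\le\tau\,(Cy_j-c\,\sigma_jy_j^\nu).
\]
The constants depend on $\delta$ but not on $\eps$. In the limit, $Y=e^{-Ct}y$ satisfies $Y'\le-c\,\sigma Y^\nu$ in the sense of distributions. So $Y$ is nonincreasing, and $c\,Y(t)^\nu\int_0^t\sigma\le Y(0)\le C$. If $t>T^*$, then $\int_0^t\sigma\to\infty$ as $\eps\to0$. Hence $y\to0$ locally uniformly for $t>T^*$. As $\delta$ is arbitrary, $u_\eps\to0$ in the stated sense.

For unbounded $u_0$ we define $T^*$ by \eqref{trunc}, and the first assertions follow from \eqref{contr}. If $\phi(r)\le C(1+r)$, monotone convergence lets us pass to the limit $k\to\infty$ in \eqref{weak}.
\end{proof}

\section{The duality argument. Proof of Theorem \ref{t.dual}}\label{s.dual}

The function $H$ is continuous, concave, homogeneous of degree one and nondecreasing in each variable, and $0\le H(a,b)\le a$. By Jensen's inequality, $\int H(a,b)$ does not decrease when the functions $a$ and $b$ are both convolved with $\eta$. Since $\psi$ is nonincreasing,
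\begin{equation}\label{H}
\min\{ar,\,b\psi(r)\}\le H(a,b)\le ar+b\psi(r)\qquad\text{for every }r>0 .
\end{equation}
We often use this with $r=\beta(y)$, so that $\psi(r)=y$.

\begin{lemma}\label{l.test}
{\rm(i)} If $g,Lg\in L^1$, then $\|g*\eta-g\|_1\le C\|Lg\|_1$.

\noindent{\rm(ii)} For $0<m<\int u_0\le\infty$ there is $C$ such that $m\|g\|_\infty\le C+\int u_0g$ for all $g\in\G$.

\noindent{\rm(iii)} For $\delta>0$ there are $k$ and $C$ such that, for all $g\in\G$, both $\int u_0g$ and $\int u_0(g*\eta)$ are at most $C+(1+\delta)\int(u_0\wedge k)g$. If $u_0$ is bounded, one can take $\delta=0$.
\end{lemma}

\begin{proof}
(i) The function $E*\eta-E$ is locally integrable and $O(|x|^{2s-N-2})$ at infinity, so it is integrable. Moreover $g*\eta-g=(E*\eta-E)*Lg$.

(ii) If $g\not\equiv0$ has its maximum at $x_0$, then $0<Lg(x_0)\le\chi_{B_1}(x_0)$. Thus $x_0\in B_1$ and $\int(\|g\|_\infty-g)w\le C$. Now take a bounded, compactly supported $f$ with $0\le f\le u_0$ and $\int f\ge m$, and use $f\le Cw$.

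(iii) On $\G$ we have $\int Lg=0$, hence $\|Lg\|_1\le2|B_1|$. So (i) takes care of $u_0\wedge k$. The remainder contributes at most $\|(u_0-k)_+\|_1\|g\|_\infty$. For large $k$ this is at most $C+\delta\int(u_0\wedge1)g$, by (ii).
\end{proof}

\subsection{The necessary condition}

\begin{prop}\label{p.nec}
Suppose that a solution exists on $(0,T_0)$, and let $T<T_0$ and $\delta>0$. Then
\[
\A(\zeta)\le C+(1+\delta)\int u_0\,\zeta(0)\qquad\text{for all }\zeta\in\G_T .
\]
If $u_0$ is bounded one can take $\delta=0$, so that $T_0\le\hT(u_0)$.
\end{prop}

\begin{proof}
Put $a=-\partial_t\zeta*\eta$ and $b=\mu_\zeta*\eta$. Using $\zeta*\eta$ in \eqref{weak} gives
\[
\iint\big(au+b\psi(u)\big)=\int u_0\,(\zeta(0)*\eta)+\iint(\chi_{B_1}*\eta)(\phi(1)-\phi(u))+\iint b\,(\phi(u)-\phi(1))_+ .
\]
The last two terms are bounded independently of $\zeta$, since $b(t)$ is bounded in $L^1\cap L^\infty$. The left side is at least $\iint H(a,b)\ge\A(\zeta)$. We conclude by Lemma \ref{l.test}(iii).
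\end{proof}

In particular $T^*\le\hT$ for bounded data.

\subsection{The sufficient condition}

We first enlarge the class of test functions.

\begin{lemma}\label{l.appr}
Let $\zeta$ be Lipschitz on $\RN\times[0,T]$ and nonincreasing in $t$, with $\zeta(T)=0$ and $\zeta(x,0)\to0$ as $|x|\to\infty$. Suppose that $L\zeta$ is bounded and that $L\zeta+\mu\le\chi_{B_{1/2}}$ for a function $\mu\ge0$. Then, for every $\delta>0$,
\[
\iint H(-\partial_t\zeta,\mu/\delta)\le S_{T/\delta}(u_0)+\int u_0\,\zeta(0).
\]
\end{lemma}

\begin{proof}
Rescaling time, we may take $\delta=1$. For $\sigma>0$ the function $(\zeta-\sigma)_+$ has compact support in $\RN\times[0,T)$. By Lemma \ref{l.kato}, $L(\zeta-\sigma)_++\mu\chi_{\{\zeta>\sigma\}}\le\chi_{B_{1/2}}$. Mollify it in $x$ and $t$, with a time kernel that averages over later times only. The resulting functions belong to $\G_T$. Fatou's lemma gives the claim with the left integral restricted to $\{\zeta>\sigma\}$. Let $\sigma\to0$.
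\end{proof}

We prove the two lower bounds for $T^*$ together. In the concave case put $\kappa=\delta=1$. In the general case fix $\delta>0$ and put $\kappa=1+\delta$. Given $0<T<\delta\,\hT(u_0)$, we must show that $T\le T^*(\kappa u_0)$.

Let $\eps\le1$ and $\tau=T/J$, and let $v_j$ solve \eqref{scheme} with $v_0=\kappa u_0+\eps$. Put $M=\kappa\|u_0\|_\infty+2$ and $\Psi=\phi(M)-\phi$. Then $\eps\le v_j\le M-1$ and $\Psi\le\psi+\Psi(1)$. Below, $C$ is independent of $\eps$ and $\tau$, and $C_\eps$ is independent of $\tau$.

\step{1}{Choice of a coefficient.} For $r\in[\eps,M-1]$ let $q(r)=1/\phi'(r)$ in the concave case, and $q(r)=\delta r/\Psi(r)$ in the general case. We claim that
\begin{equation}\label{opt}
ar+b\Psi(r)\le\kappa H(a,b/\delta)+Cb\qquad\text{if }a\ge0\text{ and }b=q(r)a .
\end{equation}
In the concave case this holds because $r$ minimizes the convex function $r'\mapsto ar'+b\Psi(r')$. In the general case the left side equals $\kappa ar$. Since $ar=b\Psi(r)/\delta$, we have $ar\le\min\{ar,b\psi(r)/\delta\}+b\Psi(1)/\delta$, and \eqref{H} applies.

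\step{2}{The adjoint scheme.} Put $\zeta_J=0$ and $b_{J+1}=\rho$. For $j=J,\dots,1$ define
\[
\tau La_j+q(v_j)a_j=b_{j+1},\qquad b_j=q(v_j)a_j,\qquad \zeta_{j-1}=\zeta_j+\tau a_j .
\]
The coefficient $q(v_j)$ lies between two positive constants depending on $\eps$. So the first equation has a solution $0\le a_j\in L^1\cap L^\infty$, obtained by iterating $a\mapsto(A+\tau L)^{-1}(b_{j+1}+(A-q(v_j))a)$ with $A=\max q$. By induction $b_j=\rho-L\zeta_{j-1}$. Therefore $\int b_j=\int\rho$, $\|L\zeta_0\|_1\le2\int\rho$ and $a_j\le C_\eps b_j$.

Multiply $v_j-v_{j-1}=\tau L\Psi(v_j)$ by $\zeta_{j-1}$ and integrate. We may move $L$ onto $\zeta_{j-1}$, since $\zeta_{j-1},L\zeta_{j-1}\in L^1$ and $\Psi(v_j),L\Psi(v_j)\in L^\infty$. Summing by parts and using \eqref{opt},
\begin{equation}\label{sum}
\begin{split}
\tau\sum_{j=1}^J\int\rho\,\Psi(v_j)&=\tau\sum_{j=1}^J\int\big(a_jv_j+b_j\Psi(v_j)\big)-\int v_0\zeta_0\\
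&\le\kappa\Big(\tau\sum_{j=1}^J\int H(a_j,b_j/\delta)-\int u_0\zeta_0\Big)+C .
\end{split}
\end{equation}

\step{3}{Passage to continuous time.} Let $\zeta$ be piecewise affine in $t$ with $\zeta(j\tau)=\zeta_j*\eta$, and let $\mu=\rho*\eta-L\zeta$. On the $j$-th time interval, $-\partial_t\zeta=a_j*\eta$, and $\mu$ is a convex combination of $b_j*\eta$ and $b_{j+1}*\eta$. Thus $\mu\ge0$, and there
\[
\|\mu(t)-b_j*\eta\|_1\le\tau\|a_j\|_1\|L\eta\|_1\le C_\eps\tau .
\]
If $a\le C_\eps b$, monotonicity and homogeneity give
\[
H(a,b')\ge\min\{1,b'/b\}H(a,b)\ge H(a,b)-C_\eps|b-b'| .
\]
Together with Jensen's inequality and Lemma \ref{l.appr}, this yields
\[
\tau\sum_j\int H(a_j,b_j/\delta)\le\iint H(-\partial_t\zeta,\mu/\delta)+C_\eps\tau\le S_{T/\delta}(u_0)+\int u_0(\zeta_0*\eta)+C_\eps\tau .
\]
By Lemma \ref{l.test}(i), $\int u_0(\zeta_0*\eta)\le\int u_0\zeta_0+C$. Insert these bounds in \eqref{sum} and let $\tau\to0$. The solution $u_\eps$ with datum $\kappa u_0+\eps$ then satisfies
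\[
\int_0^T\!\!\int\rho\,\Psi(u_\eps)\le\kappa\,S_{T/\delta}(u_0)+C<\infty .
\]
If $T>T^*(\kappa u_0)$, the left side would tend to infinity as $\eps\to0$, by Proposition \ref{p.time}. This proves Theorem \ref{t.dual}.\qed

\section{The stationary criterion}\label{s.stat}

Here we prove Theorem \ref{t.main}(i).

\step{1}{Necessity, for any $\phi$.} Let $m\in C_c^\infty([0,T))$ be nonincreasing with $m(0)=1$, and let $g\in\G$. Then $mg\in\G_T$ and $\mu_{mg}\ge m\mu_g$, so
\begin{equation}\label{sep}
\A(mg)\ge\iint H(|m'|g,m\mu_g)\ge\E(g)\int_0^T\min\{|m'|,m\}\dd t .
\end{equation}
By Proposition \ref{p.nec}, the existence of a solution implies \eqref{crit}. If $T^*(u_0)>0$, then some $u_0\wedge k$ has a solution. So \eqref{crit} holds for $u_0\wedge k$, and hence for $u_0$.

\step{2}{Sufficiency.} Lemma \ref{l.test}(iii) shows that $\lambda(u_0)=\sup_k\lambda(u_0\wedge k)$. In view of \eqref{trunc}, we assume from now on that $u_0$ is bounded. Given $\zeta\in\G_T$ and $0<\delta<1$, put
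\[
g=\delta\zeta(0)+\frac{1-\delta}T\int_0^T\zeta\dd t .
\]
Then $g\in\G$ and $g\le\zeta(0)$. Jensen's inequality in $t$ gives
\begin{equation}\label{avg}
\A(\zeta)\le\int H\Big(\zeta(0),\int_0^T\mu_\zeta\dd t\Big)\le\int H\Big(\frac g\delta,\frac{T\mu_g}{1-\delta}\Big).
\end{equation}
Suppose $\lambda(u_0)>0$, and choose $i\in\mathbb N$ with $2^{2-i}<\lambda(u_0)$. As $\phi$ is doubling, there is $D$ with $\psi(2^{-i}r)\le D(\psi(r)+1)$ for all $r>0$. For $T=2^{-i}/D$ it follows that $H(2a,2Tb)\le2^{1-i}(H(a,b)+b)$. Taking $\delta=\frac12$ in \eqref{avg}, we get $\A(\zeta)\le C+\frac12\int u_0\zeta(0)$. Theorem \ref{t.dual} now gives $T^*(u_0)\ge\hT(u_0/2)\ge T$.

\step{3}{The logarithm.} Here $|H(\sigma a,b)-H(a,b)|\le b|\log\sigma|$ for $\sigma>0$. So \eqref{avg} gives $\A(\zeta)\le\frac T{1-\delta}\E(g)+C$, whence $\hT\ge\lambda(u_0)$. Conversely, let $T<\hT$, and choose $m$ with $m'<0$ and $m\ge1-\delta$ on $[0,(1-\delta)T]$. The first inequality in \eqref{sep} gives $\A(mg)\ge(1-\delta)^2T\,\E(g)-C$, whence $\lambda(u_0)\ge T$. Thus $T^*=\hT=\lambda(u_0)$.\qed

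\section{The integral test}\label{s.test}

We now compare \eqref{crit} with \eqref{test}. Both implications hold for every $\phi$. Together with part (i), they prove Theorem \ref{t.main}(ii).

\subsection{Condition \eqref{crit} implies \eqref{test}}

For $R\ge1$ let $G_R=(E-E(R))_+$ and $g_R=\rho*G_R$. We have $LG_R=\delta_0-\sigma_R$, where $\sigma_R=L\min\{E,E(R)\}$. This is nonnegative, because a minimum of two $s$-superharmonic functions is $s$-superharmonic. Hence $g_R\in\G$. With constants depending only on $N$, $s$ and $\eta$,
\begin{equation}\label{gR}
g_R(x)\ge c\,G_R(|x|+\tfrac14),\qquad \mu_{g_R}\ge cR^{-N}\ \text{ for }4R\le|x|\le8R,\qquad\int u_0g_R\le CP(2R).
\end{equation}
The second bound holds because $g_R$ is supported in $B_{2R}$ and has mass $cR^{2s}$. The third follows from $\int u_0g_R=c_0\int_0^R(\int_{B_r}u_0*\rho)\dd\omega$.

Fix $R\ge20$ and $K>0$. For $k\ge0$ let $A_k=\{2^{k+2}\le|x|<2^{k+3}\}$, and put
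\[
m_k=|A_k|\,G_R(2^{k+4}),\qquad y_k=KP(2^{k+1}),\qquad d_k=m_k\beta(y_k)/y_k,\qquad D=\sum_km_k\beta(y_k).
\]
Only finitely many $m_k$ are nonzero. Let $g=g_R+\sum d_kg_{2^k}$ and $\Theta=1+\sum d_k$, so that $g/\Theta\in\G$. By \eqref{gR} and \eqref{H},
\[
\Theta\,\E(g/\Theta)\ge c\sum_kH(m_k,d_k)\ge cD .
\]
On the other hand, $P\ge1$ gives
\[
\Theta+\int u_0g\le CP(2R)+C\sum_kd_kP(2^{k+1})=CP(2R)+CD/K .
\]
So \eqref{crit} implies $D\le CP(2R)$ once $K$ is large, independently of $R$. For this $K$, monotonicity gives
\[
D\ge\int_{|x|\ge4}G_R(4|x|)F(x)\dd x=c\int_4^{R/4}\Big(\int_{B_r\setminus B_4}F\Big)\dd\omega\ge c\,\big(P_F(R/4)-P_F(5)\big).
\]
Finally $\int_{B_{8r}}F\le8^N\int_{B_r}F$, so $P_F(2R)\le CP_F(R/4)\le CP(2R)$.\qed

\subsection{The converse for radial nonincreasing data}

Assume \eqref{test}; this excludes $u_0\equiv0$. Let $g\in\G$ and put $X=1+\int u_0g$. We must show that $\E(g)\le CX$. The idea is to replace $g$ by a superposition of the functions $G_R$ having comparable mass on every centred ball. All constants below, including those implicit in $\asymp$, are independent of $g$. Set
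\[
p(r)=\int\min\{1,|x|^2/r^2\}\,\mu_g\dd x,\qquad e(R)=\int_R^\infty p\dd\omega,\qquad I(R)=1+\int_{B_R}g .
\]
The function $p$ is positive and nonincreasing, with $p\le|B_1|$, $p(\infty)=0$ and $p(2r)\ge p(r)/4$.

\step{1}{The mass of $g$ on balls.} We claim that
\begin{equation}\label{mass}
I(R)\asymp1+R^Ne(R)\qquad\text{for }R\ge1 .
\end{equation}
Let $\Phi(x)=\int_{B_1}(E(y)-E(x-y))\dd y$, so that $L\Phi=-\chi_{B_1}$. This function is radial and continuous. It is positive for $x\ne0$, since $E$ is strictly decreasing. It is smooth near the origin, with $\Phi(0)=0$ and $\Delta\Phi(0)=c_0|\partial B_1|>0$. At infinity it is comparable to $\int_1^{|x|}\dd\omega$. Consequently
\[
\Phi(x)\asymp\int_1^\infty\min\{1,|x|^2/r^2\}\dd\omega .
\]
Now $\int_{B_R}g=R^{2s}\int\Phi(x/R)(\mu_g-\chi_{B_1})$. The term with $\mu_g$ is comparable to $R^Ne(R)$, and the other one is $O(R^{2s-2})$. This proves \eqref{mass}. In particular,
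\begin{equation}\label{pI}
p(R)R^{2s}\le CR^Ne(R)\le CI(R).
\end{equation}

\step{2}{A step function.} Let $r_0=1$ and $I_j=2^jI(1)$. Let $r_j$ be the first radius with $I(r_j)=I_j$, for as long as there is one, say for $j\le J$. Put $r_{J+1}=\infty$. For $0\le j\le J$ define
\[
\hat p=p(r_j)\ \text{ on }[r_j,t_j),\qquad\hat p=p(r_{j+1})\ \text{ on }[t_j,r_{j+1}),
\]
where $t_j$ is chosen so that $\int_{r_j}^{r_{j+1}}(\hat p-p)\dd\omega=0$. Then $\hat p$ is nonincreasing and has bounded support. The function $\hat e(R)=\int_R^\infty\hat p\dd\omega$ satisfies $\hat e\le e$ and $\hat e(r_j)=e(r_j)$. We claim that
\begin{equation}\label{hatI}
\hat I(R):=1+\int_1^\infty\min\{r,R\}^N\hat p\dd\omega\asymp I(R)\qquad\text{for }R\ge1 .
\end{equation}
Let $r_j\le R<r_{j+1}$, so that $I_j\le I(R)\le2I_j$. The lower bound follows from $\hat I(R)\ge1+r_j^Ne(r_j)$ and \eqref{mass}. For the upper bound write
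\[
\hat I(R)=1+R^N\hat e(R)+\int_1^R\hat p\,r^{2s-1}\dd r .
\]
The first two terms are at most $CI(R)$. Since the $I_i$ grow geometrically, it remains to show that $\int_{r_i}^{r_{i+1}}\hat p\,r^{2s-1}\dd r\le CI_i$. The part over $[t_i,r_{i+1})$ vanishes if $i=J$, and otherwise it is controlled by \eqref{pI} at $r_{i+1}$. The part over $[r_i,t_i)$ is at most $Cp(r_i)t_i^{2s}$. If $t_i\le2r_i$ we use \eqref{pI} again. If $t_i>2r_i$, then
\[
p(r_i)t_i^{2s}\le Ct_i^N\hat e(t_i/2)\le CI(t_i/2)\le CI_i .
\]
This proves \eqref{hatI}.

\step{3}{Use of the hypothesis.} Let $f\ge0$ be radial, nonincreasing and constant on $B_1$. Writing $f$ as a superposition of indicators of balls, we get from \eqref{hatI}
\begin{equation}\label{layer}
f(0)+\int fg\asymp f(0)+\int_1^\infty\hat p\dd P_f .
\end{equation}
Apply this to the function $f$ obtained from $u_0$ by averaging over $B_1$, for which $P_f=P$. Since $\|g\|_\infty\le CX$ by Lemma \ref{l.test}(ii), we find $\int\hat p\dd P\le CX$. As $\hat p$ is nonincreasing, \eqref{test} and integration by parts give $\int\hat p\dd P_F\le C+C\int\hat p\dd P$. Then \eqref{layer} with $f=F$ gives $\int Fg\le CX$.

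\step{4}{Conclusion.} Let $Y=K$ on $B_1$, and $Y=KP(r_j)$ on $\{r_j\le|x|<r_{j+1}\}$. The mass of $g$ on this annulus is at most $I_j$. For $j\ge1$ its mass on the preceding annulus is $I_j/2$. Therefore
\[
\int g\,\beta(Y)\le2I_0+\sum_{j=1}^JI_jF(r_j)\le2I_0+2\int Fg\le CX .
\]
Moreover $\int_{|x|\ge r_j}\mu_g\le p(r_j)\le\hat p$ on $[r_{j-1},r_j)$, so that
\[
\int\mu_gY=K|B_1|+K\sum_{j=1}^J\big(P(r_j)-P(r_{j-1})\big)\int_{|x|\ge r_j}\mu_g\le K|B_1|+K\int\hat p\dd P\le CX .
\]
By \eqref{H}, $\E(g)\le\int(g\beta(Y)+\mu_gY)\le CX$.\qed

\subsection{Proof of Corollary \ref{c.power}}

Here $\beta(y)=(1+y)^{-1/n}$ or $\beta(y)=e^{-y}$. We show that \eqref{test} holds for some $K$ if and only if $P\ge c\Lambda$ for large $R$. Write $m(R)=\int_{B_R}u_0$.

In the first two cases, \eqref{test} and the bound $P_F(R)\ge cR^{2s}F(R)$ give $R^{2s}\beta(KP)\le CP$. Hence $P\ge c\Lambda$. Conversely, let $P\ge c\Lambda$. If $n>0$, then $F\le C|x|^{-\gamma}$ and $P_F\le CR^\alpha$. If $n=0$, then $F$ is integrable for large $K$, and $P_F$ is bounded.

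In the third case $\alpha=n$. Assume \eqref{test} and let $R$ be large. For $1\le r\le R$ we have $P(r)\le Cm(R)r^n$, so $F(r)\ge c\,m(R)^{-1/n}/r$. It follows that
\[
c\,R^nm(R)^{-1/n}\log R\le P_F(R)\le Cm(R)R^n .
\]
Thus $m(R)\ge c(\log R)^\theta$, and $P\ge c\Lambda$. Conversely, $P\ge c\Lambda$ gives $F(r)\le Cr^{-1}(\log r)^{\theta-1}$ for large $r$, and so $P_F\le C\Lambda$.

Let $u_0\in L^p$ with $p\le N/\gamma$. In the first two cases $m(R)=o(R^{N-\gamma})$, and in the third $m$ is bounded. Hence $P=o(\Lambda)$. If $p>N/\gamma$, the datum $(1+|x|)^{-\gamma'}$ with $N/p<\gamma'<\gamma$ lies in $L^p$ and has $T^*>0$.\qed

\section{Integrable data and general nonlinearities}\label{s.L1}

We prove Theorem \ref{t.L1}. Recall that, for any $\phi$, \eqref{test} holds whenever $T^*>0$ or a solution exists.

\step{1}{Non-existence for $N\ne2s$.} If $N>2s$, then $P$ is bounded. So $F\ge c>0$, and \eqref{test} fails. If $N=1<2s$, then $P(R)\le CR^{2s-1}$ for $R\ge1$, while $P_F(2R)\ge cR^{2s-1}\int_{B_R}F$. So \eqref{test} forces $F\in L^1$. This implies the finiteness of
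\begin{equation}\label{int}
\int_0^\infty\beta(r^{2s-1})\dd r=\int_0^1\psi(r)^{1/(2s-1)}\dd r .
\end{equation}

\step{2}{Lower bounds for $N=1\le2s$.} By \eqref{trunc} we may take $u_0$ bounded. Let $U=C-E*\eta$, with $C$ so large that $U\ge0$. For $g\in\G$,
\[
\int\mu_gU=\int_{B_1}U+\int g\eta\le C+\|g\|_\infty .
\]
Suppose that $\beta(KU)\in L^1(\R)$. Using \eqref{H} with $r=\beta(KU+A)$, we get for $\zeta\in\G_T$
\[
\A(\zeta)\le\big(\|\beta(KU+A)\|_1+KT\big)\|\zeta(0)\|_\infty+C_A .
\]
The $L^1$ norm tends to zero as $A\to\infty$. By Lemma \ref{l.test}(ii), $\hT(u_0)\ge\|u_0\|_1/K$. Apply this to $u_0/(1+\delta)$, use Theorem \ref{t.dual}, and let $\delta\to\infty$. We obtain $T^*(u_0)\ge\|u_0\|_1/K$.

If $s>\frac12$ and \eqref{int} is finite, every $K>0$ is allowed, so $T^*=\infty$. If $s=\frac12$, then $U=\pi^{-1}\log|x|+O(1)$ at infinity. For any $\ell'>\ell$ we have $\beta(y)\le e^{-y/\ell'}$ for large $y$, so every $K>\pi\ell$ is allowed.

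\step{3}{The upper bound for $N=2s=1$.} Here $G_R=\pi^{-1}\log_+(R/|x|)$ and $\mu_{g_R}\ge\rho*\sigma_R$. The measure $\sigma_1$ has mass one. It is a function, being the Hilbert transform of the $L^2$ function $(\min\{E,E(1)\})'$. Also $\sigma_R(x)=R^{-1}\sigma_1(x/R)$.

Suppose that a solution exists on $(0,T_0)$. Let $T<T_0$, $0<\ell'<\ell$ and $0<\delta<1$. Take a sequence $r\to0$ along which $\psi(r)\ge\ell'\log(1/r)$, and put
\[
R=r^{-1-\delta},\qquad g=(1-\delta)g_R+\delta g_{R^2}\in\G .
\]
Then $\|g\|_\infty\le(1+\delta)^2\pi^{-1}\|\rho\|_1\log(1/r)+C$. By \eqref{sep}, \eqref{H} and the substitution $x=Rz$,
\[
\frac{\A(mg)}{\log(1/r)}\ge\iint\min\Big\{\frac{|m'|\,g(Rz)\,Rr}{\log(1/r)},\ (1-\delta)\,\ell'm\,R\,(\rho*\sigma_R)(Rz)\Big\}\dd z\dd t .
\]
The first entry tends to infinity wherever $m'<0$. The second tends a.e.\ to $(1-\delta)\ell'm\|\rho\|_1\sigma_1(z)$. Fatou's lemma and Proposition \ref{p.nec} give
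\[
(1-\delta)\,\ell'\int_{\{m'<0\}}m\dd t\le(1+\delta)^3\|u_0\|_1/\pi .
\]
The integral can be made arbitrarily close to $T$. Hence $T_0\le\|u_0\|_1/(\pi\ell)$. Applied to the limit solutions with data $u_0\wedge k$, this also bounds $T^*$.\qed

\section{Critical tails and half-spaces}\label{s.ex}

We prove Theorem \ref{t.ex}. By \eqref{trunc} we may take $u_0$ bounded, and then $T^*=\hT$. We use two classical formulas, which follow from the Fourier transforms of homogeneous distributions \cite{GS}. For $-N<b<2s$ and $x\neq0$,
\begin{equation}\label{pow}
L|x|^b=-k(b)|x|^{b-2s},\qquad k(b)=-2^{2s}\frac{\Gamma(\frac{N+b}2)\,\Gamma(s-\frac b2)}{\Gamma(-\frac b2)\,\Gamma(\frac{N+b}2-s)}=k(2s-N-b).
\end{equation}
For $N=1$, $-1<b<2s$ and $x>0$,
\begin{equation}\label{half}
Lx_+^b=\pi^{-1}\Gamma(1+b)\,\Gamma(2s-b)\sin(\pi(s-b))\,x^{b-2s}.
\end{equation}
Thus $k_n=k(\alpha)$ for $n>0$, and $k_0=2sk'(0)$. These are positive when $\gamma<N$.

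\step{1}{Test functions with power tails.} Let $h$ be $|x|^b$ or, if $N=1$, $x_+^b$. Let $b$ range in a compact subset of $(-N,0)$, and suppose that $Lh\le0$ away from the origin. Take a smooth cut-off $\xi$ that vanishes near $0$ and equals $1$ outside $B_{1/4}$. For $|x|\ge\frac12$ we have $L(\xi h)\le Lh+Cw$ and $L\eta\le-cw$. So there are $c_1,C_1>0$, independent of $b$, such that
\[
g=c_1(\xi h+C_1\eta),\qquad\mu=-c_1\,\chi_{\{|x|>1\}}Lh
\]
satisfy $Lg+\mu\le\chi_{B_{1/2}}$. By Lemma \ref{l.appr}, if $T<T^*$ and $m$ is Lipschitz and decreasing with $m(0)=1$ and $m(T)=0$, then
\begin{equation}\label{tail}
\iint H(|m'|g,m\mu)\le S_T(u_0)+\int u_0g,\qquad S_T(u_0)<\infty .
\end{equation}

\step{2}{The upper bound in {\rm(i)}.} Assume $A_+<\infty$. Take $h=|x|^{\gamma-N-\sigma}$ and let $\sigma\downarrow0$. For $|x|>1$ we have $\mu=c_1k(\alpha+\sigma)|x|^{-N-\alpha-\sigma}$, and $\int\mu$ stays bounded. With $Z=c_1|\partial B_1|/\sigma$, the right side of \eqref{tail} is at most $(A_++o(1))Z$. By \eqref{Hn}, the left side is at least
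\[
\Big(c_nk_n^{1-\theta}\int_0^T|m'|^\theta m^{1-\theta}\dd t-o(1)\Big)Z\quad(n>0),\qquad\Big(k_0\int_0^Tm\dd t-o(1)\Big)Z\quad(n=0),
\]
for each strictly decreasing, piecewise affine $m$. For $n>0$ let $m$ approximate $(1-t/T)^\theta$, for which the integral equals $\theta^\theta T^{1-\theta}$. For $n=0$ let $\int m\to T$. In both cases $(n+1)k_nT\le A_+^{n+1}$.

\step{3}{The lower bound in {\rm(i)}.} We smooth out the separate-variables solution, whose analogue for positive powers appears in \cite{VV}. Let $0<A<A_-$ and $(n+1)k_nT<A^{n+1}$. Take $f$ smooth and positive with $f=|x|^{-\gamma}$ for $|x|\ge1$, so that $L\phi_n(f)=k_nf+O(w)$. Then
\[
v=\big(A^{n+1}-(n+1)k_nt\big)^{1/(n+1)}f
\]
satisfies $|\partial_tv+L\phi_n(v)|\le Cw$ for $t\le T$. Also $\psi(v)\le C-\phi_n(v)$. For $\zeta\in\G_T$, \eqref{H} and integration by parts give
\[
\A(\zeta)\le\iint\big(-v\,\partial_t\zeta+\mu_\zeta(C-\phi_n(v))\big)\le\int Af\zeta(0)+C\|\zeta(0)\|_\infty+C .
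\]
We have $Af\le(1-\delta)u_0+Cw$ for some $\delta>0$. Since $\int u_0=\infty$, Lemma \ref{l.test}(ii) bounds any fixed multiple of $\|\zeta(0)\|_\infty$ by $C+\delta\int u_0\zeta(0)$. Hence $S_T(u_0)<\infty$.

\step{4}{Proof of {\rm(ii)}.} Let $u_0=\chi_{\{x_1<0\}}$. The solutions of \eqref{scheme} depend only on $x_1$, so we may take $N=1$. The scaling $(x,t)\mapsto(Rx,R^{2s}t)$ preserves the problem, so $T^*\in\{0,\infty\}$. The function $\psi$ increases with $n>0$, and $\log(1/r)\le2(r^{-1/2}-1)$. By \eqref{crit}, it is therefore enough to treat $n=1$ and $0<n<1$.

For $n=1$ take $h=x_+^{s-1-\sigma}$ in Step 1. By \eqref{half}, $\mu\ge c\,\sigma x^{-1-s-\sigma}$ for $x>1$. Thus $\int\sqrt{g\mu}\ge c\,\sigma^{-1/2}\to\infty$ as $\sigma\downarrow0$, while $\int\mu$ and $\int u_0g$ stay bounded. So \eqref{tail} fails for every $T>0$, and $T^*=0$.

For $0<n<1$ we have $\alpha<s$. Let $V=\eta*(x+1)_+^\alpha$. By \eqref{half}, $LV\ge c(1+x)^{-\gamma}\ge c\,\beta(V)$ for $x\ge0$, and $LV$ is bounded for $x<0$. Hence $\beta(V)\le C\,LV+C'u_0$ on $\R$, with $C\ge1$. For $g\in\G$,
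\[
\E(g)\le\int\big(g\beta(V)+\mu_gV\big)\le C\int\big(g\,LV+\mu_gV\big)+C'\int u_0g=C\int_{B_1}V+C'\int u_0g .
\]
This is \eqref{crit}, so $T^*=\infty$.\qed

\section{The Dirichlet problem}\label{s.dir}

Let $\Omega$ be a bounded domain, and let $L_\Omega$ be the restricted or the spectral fractional Laplacian on $\Omega$. Following \cite{BSV}, put $\phi_\eps(z)=\phi(z+\eps)-\phi(\eps)$. The zero Dirichlet problem is approximated by $z_\eps+\eps$, where $z_\eps\ge0$ is the mild solution of
\[
\partial_tz+L_\Omega\phi_\eps(z)=0,\qquad z(0)=u_0\in L^1(\Omega).
\]
Extinction is proved in \cite{BSV} in the same range as for the Cauchy problem, and the other one-dimensional cases are left open. In fact no restriction is needed.

\begin{theor}
For all $N$, $s$ and $\phi$, and every $t_0>0$, we have $\sup_{t\ge t_0}\|z_\eps(t)\|_{L^1(\Omega)}\to0$ as $\eps\to0$.
\end{theor}

\begin{proof}
By $L^1$ contraction we may take $u_0$ bounded, so that $z_\eps\le\|u_0\|_\infty$. For both operators, $\xi=L_\Omega^{-1}1$ is nonnegative and bounded. Testing the implicit scheme with $\xi$ and passing to the limit gives
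\[
\int_0^{t_0}\!\!\int_\Omega\phi_\eps(z_\eps)\le\|\xi\|_\infty\|u_0\|_1 .
\]
For each $\delta>0$ we have $\phi_\eps(\delta)\to\infty$. So $z_\eps\to0$ in measure on $\Omega\times(0,t_0)$, and hence in $L^1$. Finally, $\|z_\eps(t)\|_1$ is nonincreasing in $t$.
\end{proof}

\section{Comments and open problems}

\noindent$\bullet$ The doubling assumption cannot be dropped from Theorem \ref{t.main}, even for concave $\phi$. Let $\phi(r)=-e^{1/r}$ and $u_0=a/\log(e+|x|)$. Then $P(R)\sim c\,aR^{2s}/\log R$ and $F\le Cu_0$. So \eqref{test}, and hence \eqref{crit}, hold for every $a>0$. Now take $g=\frac12(g_R+g_{32R})$. Using \eqref{sep}, \eqref{gR} and \eqref{H} with $r=1/(3\log R)$, we get $\A(mg)\ge(c_1-o(1))R^{2s}/\log R$. On the other hand, $\int u_0g\le(C_1a+o(1))R^{2s}/\log R$. The constants $c_1,C_1$ depend neither on $a$ nor on $T$. Hence $T^*=\hT=0$ for small $a$.

\medskip\noindent$\bullet$ If $\phi$ is neither concave nor doubling and $u_0$ is not integrable, Theorem \ref{t.dual} locates the threshold only up to a factor $1+\delta$ in the datum, with $\delta$ arbitrarily small. We have not decided whether $\hT(u_0)>0$ implies $T^*(u_0)>0$ in that generality.

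\medskip\noindent$\bullet$ Our convergence to zero takes place in $L^1_w$. The uniform convergence stated in \cite{BSV} for bounded integrable data cannot hold for all the data considered here: for a half-space, $\|u_\eps(t)\|_\infty=1+\eps$ for all $t$.

\end{document}
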